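# A short proof of the presentation theorem for Cartesian subgroups of graph products

Claude

*Autonomous unpublished manuscript*

**Abstract.** Vylegzhanin found a small explicit presentation of the kernel of the map from a graph product of groups to their direct product. We prove his theorem in about a page, with the same generators and relators, directly from the definition of a graph product. The proof consists of a six-letter cancellation and an explicit permutation action. It also shows that the loops indexing the relators need only *normally* generate the relevant fundamental groups.

## 1. Introduction

Let $\Gamma$ be a simple graph on a linearly ordered set $V$. Let $K$ be its clique complex, and let $K_J$ be the full subcomplex on $J\subset V$. The *graph product* $G$ of groups $G_i$ $(i\in V)$ is their free product modulo the relations $[G_i,G_j]=1$ for all edges $\{i,j\}$. Let $P$ be the group of finitely supported elements of $\prod_i G_i$. The *Cartesian subgroup* is
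$$C=\ker(G\to P).$$

For finite $V$, put $n_J=\prod_{j\in J}|G_j\setminus\{1\}|$ and
$$N=\sum_J n_J\,\tilde b_0(K_J),\qquad M^+=\sum_J n_J\operatorname{rank}\Pi_1(K_J).$$
Here $J$ runs over the non-empty subsets of $V$, $\tilde b_0$ is the number of components minus one, and $\Pi_1$ is the free product of the fundamental groups of the components. Rank means the least number of generators.

**Known results.** Panov and Veryovkin [PV1, PV2] proved that $\operatorname{rank}C=N$. Vylegzhanin, building on unpublished work of Li Cai, gave an explicit presentation of $C$ [V, Theorem 4.11]. This is the main theorem of [V]. It implies that $C$ has a presentation with $N$ generators and $M^+$ relators [V, Theorem 1.1].

The only proof of the explicit presentation that I know of is the original one, in [V, §5]. It starts from the theorem that $C$ is the fundamental group of a polyhedral product. It then:

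- cuts that space into cones and determines their intersections by barycentric subdivision;
- proves a van Kampen lemma for disconnected intersections;
- runs an induction over "admissible" subsets of $P$;
- identifies the resulting loops with words through explicit homotopies;
- treats infinite groups by a compactness argument.

A related cone decomposition is due to Iriye and Kishimoto [IK, §§3–4]. Geometric models for $C$ are also studied in [Ki, LP]. For cyclic vertex groups, Escartín-Ferrer [E, §3.1] computes a Reidemeister–Schreier presentation of a kernel which equals $C$ when the groups are finite. That presentation is not reduced to the small one.

**What is new.** Section 3 proves the full theorem with none of the steps listed above, and with no normal form theorem or Tietze transformations. Its only outside ingredient is the edge-path description of the fundamental group of a simplicial complex. Infinite groups and infinite graphs need no separate argument.

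The proof also gives three further results:

- Generating sets of loops can be replaced by normally generating sets.
- The presentation proposed in [V, Problem 4.6] is correct (Corollary 3).
- For finite vertex groups and $K\subset S^3$, the least number of relators is determined exactly (Corollary 5).

**Credit.** The generators, the relators and the identity in Step 1 come from [V], where the generators are credited to Cai. Problem 4.6 of [V] suggests that an algebraic proof by Reidemeister–Schreier rewriting and Tietze transformations is possible but tedious. Step 3 below applies van der Waerden's classical permutation trick [W] to a Schreier transversal.

## 2. The theorem

For $g\in P$ we use the following notation:

- $\operatorname{supp}g=\{i: g_i\ne1\}$;
- $g^i$ is $g$ with its $i$-th coordinate replaced by $1$, and $g^{ij}=(g^i)^j$;
- $s(g)\in G$ is the product of the coordinates of $g$ in increasing order of index.

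Define
$$L_i(g)=s(g)\,g_i^{-1}\,s(g^i)^{-1}\in C.$$
Then $L_i(g)=1$ if $i\notin\operatorname{supp}g$ or $i=\max\operatorname{supp}g$.

For each finite non-empty $J\subset V$, make three choices.

1. Choose a *root* vertex in each component of $K_J$, one of the roots being $\max J$. Let $\Theta(J)$ be the set of the other roots.
2. For each $i\in J$, choose an edge path $p_{J,i}$ in $K_J$ from a root to $i$. Take the constant path if $i$ is a root.
3. Choose a set $\Lambda(J)$ of closed edge paths in $K_J$ such that those lying in each component normally generate its fundamental group. This condition does not depend on base points.

Let $F$ be the free group on the symbols $x_r(g)$, where $1\neq g\in P$ and $r\in\Theta(\operatorname{supp}g)$. We define words $x_i(g)\in F$ for all other pairs $(i,g)$, and words $R_g(p)\in F$ for all edge paths $p$ in $K_J$, where $J=\operatorname{supp}g$. The definition is by recursion on $|J|$:
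$$R_g(i,j)=x_j(g^i)\,x_i(g^j)^{-1},\qquad R_g(i_0,\dots,i_k)=R_g(i_0,i_1)\cdots R_g(i_{k-1},i_k), \tag{1}$$
$$x_i(g)=1\quad\text{if } i\notin J\text{ or } i=\max J, \tag{2}$$
$$x_i(g)=x_r(g)\,R_g(p_{J,i})\quad\text{if } i\in J \text{ lies in the component with root } r. \tag{3}$$
The recursion is valid because (1) involves only smaller supports. For $i=r$, equation (3) is a tautology.

**Theorem 1.** *Let $H$ be the quotient of $F$ by the relations*
$$R_g(\lambda)=1\qquad(1\ne g\in P,\ \lambda\in\Lambda(\operatorname{supp}g)).$$
*Then $x_r(g)\mapsto L_r(g)$ defines an isomorphism $H\to C$.*

**This contains [V, Theorem 4.11].** Our $L_i(g)$ is denoted $L_{\underline g}(i,J)$ there. The algorithm $\operatorname{Red}$ of [V, Proposition 4.7] moves $i$ to its root one edge at a time. Moving from $i$ to a neighbour $j$ splits off the right-hand factor $R_g(j,i)$, so the output is (3). Hence
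$$x_i(g)=\operatorname{Red}L_{\underline g}(i,J),\qquad R_g(\lambda)=\operatorname{Red}R_{\underline g}(\lambda,J).$$
(The base case $J=\{j<i\}$ is misprinted in that proposition. Its value is $1$, by [V, (4.2)].) Finally, loops that generate $\Pi_1(K_J)$ satisfy condition 3, as one sees by projecting onto each free factor.

## 3. The proof

### Step 1. The homomorphism $\varphi:H\to C$ exists

If $\{i,j\}$ is an edge, then
$$L_i(g)L_j(g^i)=s(g)\,g_i^{-1}g_j^{-1}\,s(g^{ij})^{-1}$$
is symmetric in $i$ and $j$. Therefore
$$L_j(g^i)\,L_i(g^j)^{-1}=L_i(g)^{-1}L_j(g). \tag{4}$$

Define $\varphi:F\to C$ by $x_r(g)\mapsto L_r(g)$. We claim that $\varphi(x_i(g))=L_i(g)$ for all $i$ and $g$. Assume this for smaller supports. By (4), the image of the product in (1) telescopes:
$$\varphi\big(R_g(i_0,\dots,i_k)\big)=L_{i_0}(g)^{-1}L_{i_k}(g).$$
The claim for $g$ now follows from (2) and (3). The same formula shows that $\varphi$ kills $R_g(\lambda)$ for every closed path $\lambda$. So $\varphi$ descends to $H$.

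From now on, all words are read in $H$.

### Step 2. The same symmetry holds in $H$

We show that, for every $g\in P$ and every edge $\{i,j\}$ of $\Gamma$,
$$x_i(g)\,x_j(g^i)=x_j(g)\,x_i(g^j). \tag{5}$$

Let $J=\operatorname{supp}g$, and use induction on $|J|$. If $i\notin J$, both sides equal $x_j(g)$ by (2), and the case $j\notin J$ is symmetric. For $i,j\in J$, equation (5) says that $x_i(g)^{-1}x_j(g)=R_g(i,j)$.

Consider any triangle $\{i,j,k\}$ of $K_J$. Moving the first of the six letters of $R_g(i,j,k,i)$ to the end gives the conjugate
$$\big(x_i(g^j)^{-1}x_k(g^j)\big)\ \big(x_j(g^k)^{-1}x_i(g^k)\big)\ \big(x_k(g^i)^{-1}x_j(g^i)\big).$$
By the induction hypothesis for $g^j$, $g^k$ and $g^i$, this equals
$$\big(x_k(g^{ij})\,x_i(g^{jk})^{-1}\big)\ \big(x_i(g^{jk})\,x_j(g^{ik})^{-1}\big)\ \big(x_j(g^{ik})\,x_k(g^{ij})^{-1}\big)=1.$$
So $R_g$ is trivial on boundaries of triangles. By (1), it is also trivial on backtracks $(i,j,i)$.

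Homotopic edge paths differ by insertions and deletions of these two kinds of loops [S, §3.6]. Hence $R_g$ induces a homomorphism $\pi_1(K_J,r)\to H$ for each root $r$. By the definition of $H$, this homomorphism kills a normally generating set, so it is trivial. Thus $R_g(p)$ depends only on the endpoints of $p$.

For an edge $\{i,j\}$ in the component with root $r$, equation (3) now gives
$$x_i(g)\,R_g(i,j)=x_r(g)\,R_g(p_{J,i})\,R_g(i,j)=x_r(g)\,R_g(p_{J,j})=x_j(g).$$
This proves (5).

### Step 3. The map $\varphi$ is bijective

Let each $G_i$ act on the set $H\times P$ on the right by
$$(h,g)\cdot a=\big(h\,x_i(g)\,x_i(ga)^{-1},\ ga\big),\qquad a\in G_i .$$
This is an action because the factors telescope.

*These actions define an action of $G$.* Let $\{i,j\}$ be an edge, and let $y(g)$ be the common value of the two sides of (5). For $a\in G_i$ we have $(ga)^i=g^i$, so the left side of (5) gives
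$$x_i(g)\,x_i(ga)^{-1}=y(g)\,y(ga)^{-1}.$$
For $b\in G_j$, the right side likewise gives $x_j(g)\,x_j(gb)^{-1}=y(g)\,y(gb)^{-1}$. Acting by $a$ and $b$ in either order therefore sends $(h,g)$ to $(h\,y(g)\,y(gab)^{-1},\,gab)$. So the defining relations of $G$ are respected.

*The action is transitive.* Write $\sim$ for lying in the same orbit. Acting by $g_i^{-1}$ and using (2), we get
$$(h,g)\sim(h\,x_i(g),\,g^i).$$
Taking $i=\max\operatorname{supp}g$ repeatedly shows that $(h,g)\sim(h,1)$ for all $h$ and $g$. Taking $i$ arbitrary then shows that $(h,1)\sim(h\,x_i(g),1)$. Since the $x_i(g)$ generate $H$, there is only one orbit.

*Conclusion.* Define $\Phi:H\times P\to G$ by $\Phi(h,g)=\varphi(h)\,s(g)$. For $a\in G_i$, the definition of $L_i$ gives
$$L_i(g)\,L_i(ga)^{-1}=s(g)\,a\,s(ga)^{-1}.$$
Hence $\Phi((h,g)\cdot a)=\Phi(h,g)\,a$, and so $\Phi((1,1)\cdot w)=w$ for every $w\in G$. The map $w\mapsto(1,1)\cdot w$ is onto by transitivity, so $\Phi$ is a bijection.

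The image of $\Phi(h,g)$ in $P$ is $g$. Therefore $\Phi$ restricts to a bijection $H\times\{1\}\to C$, and this restriction is $\varphi$. Theorem 1 is proved. ∎

## 4. Immediate consequences

Let $\nu(K_J)$ be the sum, over the components of $K_J$, of the least number of elements that normally generate the fundamental group. As in [V], the deficiency $\operatorname{def}$ is the minimum of the number of relators minus the number of generators. Statements about deficiency are understood when these numbers are finite.

**Corollary 2.** *Let $V$ be finite. Then $C$ has a presentation with $N$ generators and $M^+$ relators. It also has one with $N$ generators and*
$$M=\sum_J n_J\,\nu(K_J)\le M^+$$
*relators. In particular, $\operatorname{def}C\le M-N\le M^+-N$.*

*Proof.* Exactly $n_J$ elements of $P$ have support $J$, and $|\Theta(J)|=\tilde b_0(K_J)$. Let $\Lambda(J)$ consist of a smallest generating set for the fundamental group of each component. Rank is additive under free products by Grushko's theorem, so $|\Lambda(J)|=\operatorname{rank}\Pi_1(K_J)$. Theorem 1 then gives $M^+$ relators. Smallest normally generating sets give $M$ relators instead. ∎

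This contains [V, Theorem 1.1]. The next presentation is the one proposed in [V, Problem 4.6].

**Corollary 3.** *The group $C$ is presented by the generators $L_i(g)$, for $1\ne g\in P$ and $i\in\operatorname{supp}g$, and the relations*
$$L_{\max\operatorname{supp}g}(g)=1,\qquad L_i(g)L_j(g^i)=L_j(g)L_i(g^j)\quad\text{for each edge }\{i,j\}\text{ of }K_{\operatorname{supp}g}.$$

*Proof.* Let $H'$ be the abstract group with this presentation. Call its generators $x_i(g)$, and put $x_i(g)=1$ for $i\notin\operatorname{supp}g$. Then (2) and (5) hold in $H'$. By (4), the assignment $x_i(g)\mapsto L_i(g)$ defines a homomorphism $H'\to C$. Step 3 uses nothing else, so this homomorphism is bijective. ∎

## 5. Complement: when the presentation is optimal

Nothing above depends on this section. Here $V$ is finite. Put
$$M^-=\operatorname{rank}\bigoplus_J H_1(K_J;\mathbb Z)^{\oplus n_J}.$$
The following lower bounds are known ([PV2] and [V, Theorem 1.2]). For completeness, we derive them from Corollary 3 by the standard cube complex argument.

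**Proposition 4.** *If $C$ has a presentation with $d$ generators and $t$ relators, then $d\ge N$ and $t\ge M^-$. If the presentation is finite, then $t-d\ge M^--N$.*

*Proof.* Let $T_i$ be the tree with vertex set $G_i$ and one edge $e_a$ from $1$ to each $a\ne1$. Let $X\subset\prod_iT_i$ be the union of the cubes whose edge factors are indexed by a simplex of $K$, possibly the empty one.

The vertex set of $X$ is $P$. Its edges join $g$ to $g^i$ for $i\in\operatorname{supp}g$. Its squares have vertices $g,g^i,g^{ij},g^j$, where $\{i,j\}$ is an edge of $K_{\operatorname{supp}g}$. The edges with $i=\max\operatorname{supp}g$ form a spanning tree. Thus $\pi_1X\cong C$ by Corollary 3.

A set of edges at a vertex of $X$ spans a cube exactly when their indices $i$ are distinct and pairwise adjacent. So all vertex links are flag complexes. A connected finite-dimensional cube complex with flag links is aspherical, by Gromov's criterion and the Cartan–Hadamard theorem [BH, II.5.20 and II.4.1]. Hence $H_*(C)=H_*(X)$.

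The cellular chains of $T_i$ have a basis consisting of $[1]$ and, for each $a\ne1$, the chains $e_a$ and $\partial e_a=[a]-[1]$. So the chains of $X$ have a basis indexed by pairs $(g,\tau)$, where $\tau$ is a possibly empty simplex of $K_{\operatorname{supp}g}$. The $i$-th tensor factor of this basis element is $e_{g_i}$ for $i\in\tau$, is $\partial e_{g_i}$ for $i\in\operatorname{supp}g\setminus\tau$, and is $[1]$ otherwise. The differential fixes $g$ and acts on $\tau$ as the augmented simplicial boundary. Therefore
$$H_n(C)\cong\bigoplus_{g\in P}\tilde H_{n-1}(K_{\operatorname{supp}g}).$$
In particular, $H_1(C)$ is free abelian of rank $N$, which gives $d\ge N$. Also $\operatorname{rank}H_2(C)=M^-$.

Let $Y$ be the presentation complex. The group $H_2(Y)$ is free abelian of rank at most $t$. If $Y$ is finite, its Euler characteristic shows that this rank is $t-d+N$. By Hopf's theorem [B, §II.5], $H_2(Y)$ maps onto $H_2(C)$. The remaining two inequalities follow. ∎

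In [V], the bounds $M^-$ and $M^+$ are shown to agree for flag triangulations of closed oriented surfaces, and the trefoil group is noted as a source of disagreement. Normal generation gives the exact answer one dimension higher.

**Corollary 5.** *Suppose that all $G_i$ are finite and that $K$ is a subcomplex of a triangulation of $S^3$. Put $B=\sum_Jn_J\,b_1(K_J)$. Then $C$ has a presentation with $N$ generators and $B$ relators. Both numbers are least possible, and $\operatorname{def}C=B-N$.*

*Proof.* Let $A$ be a component of some $K_J$, and let $W$ be a regular neighbourhood of $A$ in $S^3$. Fox's theorem [F] says that a compact connected $3$-dimensional submanifold of $S^3$ can be re-embedded so that the closure of its complement is a disjoint union of handlebodies. Apply this to $W$. By Alexander duality, the handlebodies have total genus $b_1(A)$.

Thus $S^3$ is obtained from $W$ by attaching $b_1(A)$ two-handles and some three-handles. So $\pi_1A$ is normally generated by $b_1(A)$ elements. Theorem 1 gives a presentation with $N$ generators and $B$ relators. Since $B\le M^-$, Proposition 4 shows that it is optimal. ∎

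For example, suppose that $K$ is a flag triangulation of the trefoil exterior and that the $G_i$ are finite and non-trivial. Then $\operatorname{rank}\pi_1K=2$ while $b_1(K)=1$, so $M=B<M^+$. Thus Corollary 2 is strictly stronger than [V, Theorem 1.1].
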